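\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\up}[1]{\langle #1\rangle_{\uparrow}}

\begin{document}

\title{Gorenstein Coxeter cones and crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Coxeter cone is cut out by roots of a root system, and in type $A$ it is the braid cone of a poset. Hallam and Machacek characterized the Gorenstein braid cones of posets with a minimum or maximum. We characterize the $\QQ$-Gorenstein and the Gorenstein Coxeter cones of every classical type, with no such hypothesis, in terms of the M\"obius function of a signed poset. We also determine which of these cones have a crepant resolution. All three properties are decidable in polynomial time, for every root system. Finally, we show that $\QQ$-Gorenstein implies Gorenstein for the Coxeter cones of an irreducible root system exactly when the type is $A_n$, $B_n$, $D_4$ or $D_5$. In these types, $\QQ$-Gorenstein even implies the existence of a projective crepant resolution.
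\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex union of Weyl chambers is called a \emph{Coxeter cone}~\cite{Stem}. Such a cone $\sigma$ defines an affine toric variety $U_\sigma$, and its chambers define a resolution $X_\sigma\to U_\sigma$. We ask when $U_\sigma$ is Gorenstein and when it has a crepant resolution. Both questions concern the rays of $\sigma$. There may be exponentially many rays, although $\sigma$ is given by a short list of inequalities.

Hallam and Machacek~\cite{HM} studied type $A$, where $\sigma$ is the braid cone of a poset. They proved that $X_\sigma\to U_\sigma$ is crepant exactly when the poset is bounded. For a poset on $n$ elements with a minimum or maximum, they characterized the Gorenstein property and gave an $O(kn^{k+3})$ algorithm for it, where the parameter $k$ may grow with $n$. They asked for an efficient characterization in general, and conjectured that $\QQ$-Gorenstein braid cones are Gorenstein~\cite[Questions 7.1, 7.2, Conjecture 7.3]{HM}.

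The closest other work concerns posets of length $1$, whose coordinate rings are the edge rings of bipartite graphs. Ohsugi and Hibi~\cite{OH} gave a Gorenstein criterion for these rings with one condition for each ray. Hatasa~\cite{Hat} used uncrossing to replace it by one separation condition for each non-edge. Matsushita~\cite{Mat} characterized the ($\QQ$-)Gorenstein property for a different family of rings attached to signed posets; see also~\cite{BH,Csar}. Those are the semigroup rings of $\sigma$ itself, whereas the coordinate ring of $U_\sigma$ is the semigroup ring of the dual cone.

Our main results are the following.
\begin{itemize}
\item In every classical type, $U_\sigma$ is $\QQ$-Gorenstein if and only if a labeling defined by the M\"obius function satisfies a positivity condition and $O(n^2)$ explicit equations, where $n$ is the rank (Theorem~\ref{thm:main}). The index is $1$ or $2$, according to an explicit parity rule (Proposition~\ref{prop:height}).
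\item In types $A$ and $B$, every $\QQ$-Gorenstein $U_\sigma$ has a projective crepant resolution through which $X_\sigma\to U_\sigma$ factors. In types $C$ and $D$, a $\QQ$-Gorenstein $U_\sigma$ has a crepant resolution if and only if a certain subposet has at most two components (Theorem~\ref{thm:crepant}).
\item The conjecture of Hallam and Machacek, stated for an irreducible root system, is true in types $A_n$, $B_n$, $D_4$, $D_5$ and false in every other type (Theorem~\ref{thm:types}).
\item For every root system, one can decide in polynomial time whether $U_\sigma$ is $\QQ$-Gorenstein, is Gorenstein, or has a crepant resolution. It takes $O(n^3)$ operations in types $A$ and $B$, and $O(n^4)$ in types $C$ and $D$ (Theorem~\ref{thm:alg} and Corollary~\ref{cor:all}).
\end{itemize}

We borrow two standard methods. One is uncrossing, from the theory of submodular functions on crossing families~\cite{Fuj,FT}, which we apply with the operations on signed sets used in~\cite{AF}. The other is pulling at points of lattice distance one from the facets, for which see~\cite{HPPS}. The main difficulty lies in types $C$ and $D$. There the ray generators can be half-integral and uncrossing in pairs no longer suffices; Lemma~\ref{lem:majority} overcomes this.

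The rest of this section fixes notation. Section~\ref{sec:label} describes the rays and the labelings. Section~\ref{sec:crepant} treats crepant resolutions, and Section~\ref{sec:types} compares the Gorenstein and $\QQ$-Gorenstein properties. The characterization and the algorithm are in Section~\ref{sec:char}, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Coxeter cones and signed posets}

Let $\Phi$ be a reduced crystallographic root system of rank $n$. Let $M$ be its root lattice and $N$ the dual lattice. A Coxeter cone is a set of the form
\[
\sigma=\{x\in N_\RR\mid \alpha(x)\ge0\text{ for all }\alpha\in R\},\qquad R\subseteq\Phi.
\]
We always assume that $\sigma$ is full dimensional and strongly convex.

For $x\in\RR^n$ put $x_{-i}=-x_i$, and likewise $e_{-i}=-e_i$. A \emph{signed poset} is a partial order $P$ on $\{\pm1,\dots,\pm n\}$ in which $a\le b$ implies $-b\le-a$. Apart from a closure condition that we do not need, this is Fischer's description~\cite{Fis} of Reiner's signed posets~\cite{Rei}. Set
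\[
\sigma_P=\{x\in\RR^n\mid x_a\le x_b\text{ whenever }a\le b\}.
\]
A Coxeter cone of classical type equals $\sigma_P$, where $P$ is the transitive closure of its defining inequalities. Here $x_i\ge0$ is read as $-i<i$. In type $A_n$ we use coordinates $x_0,\dots,x_n$ normalized by $x_0=0$, so the roots are $\pm x_i$ and $x_i-x_j$. Only two lattices occur:
\[
\begin{array}{lll}
\text{\emph{case B}:}&N=\ZZ^n&\text{(types $A_n$ and $B_n$)},\\[2pt]
\text{\emph{case C}:}&N=\ZZ^n\cup(\ZZ+\frac12)^n&\text{(types $C_n$ and $D_n$)}.
\end{array}
\]
In type $A$ this is the lattice used in~\cite{HM}.

Paths and components of a subset $A\subseteq P$ refer to its comparability graph, and $cc(A)$ is the number of components. Connected sets are nonempty. Strong convexity of $\sigma_P$ says that every component $K$ of $P$ satisfies $K=-K$. We write $\up a=\{b\in P\mid b\ge a\}$.

\subsection{The corresponding toric varieties}

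We refer to~\cite{CLS} for toric geometry. A \emph{height function} of $\sigma$ is a linear function $\phi$ with value $1$ on every primitive ray generator. There is at most one, and it exists exactly when $U_\sigma$ is $\QQ$-Gorenstein. The \emph{index} is then the least positive integer $r$ with $r\phi\in M$, and $U_\sigma$ is Gorenstein when $r=1$.

As in~\cite{HM}, resolutions are toric. A \emph{crepant resolution} is given by a smooth fan refining $\sigma$ whose ray generators all have height $1$. Its existence forces $U_\sigma$ to be Gorenstein, since $\phi$ then equals $1$ on a basis of $N$. The resolution is projective if the fan comes from a regular triangulation of $\sigma\cap\{\phi=1\}$.

\section{Ray generators, completions, and labelings}\label{sec:label}

In this section $\sigma=\sigma_P$. A \emph{signed upset} is an upset $A$ of $P$ with $A\cap-A=\varnothing$. It is \emph{full} if $|A|=n$. We identify a set $A$ disjoint from $-A$ with the vector $\sum_{a\in A}e_a$. Thus sums of sets are sums of vectors, and the signed upsets are the points of $\sigma\cap\{0,\pm1\}^n$. A linear function $\phi$ is a labeling of $P$ with $\phi(-a)=-\phi(a)$, and $\phi(A)$ is the sum of the labels in $A$.

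\subsection{Ray generators}

For a signed upset $A$, let $\overline A=P\setminus(A\cup-A)$. Call a component $K$ of $\overline A$ \emph{free} if $K\ne-K$. Free components come in disjoint pairs $\pm K$. Adding at most one member of each pair to $A$ gives another signed upset.

We call $A$ \emph{wide} if all components of $\overline A$ are free, and \emph{narrow} otherwise. Two observations will be used often. A signed upset contained in a narrow one is narrow. A wide signed upset is the intersection, and also the average, of two full ones, obtained by making opposite choices in all pairs $\pm K$. Put
\[
\rho(A)=\begin{cases}2&\text{in case C when $A$ is wide},\\1&\text{otherwise}.\end{cases}
\]
Finally, call $A$ \emph{extreme} if it is connected and $\overline A$ has no free component. An extreme signed upset is wide exactly when it is full. The following description of the rays is not new (compare~\cite{Csar}), but its proof is short.

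\begin{lemma}\label{lem:rays}
The primitive ray generators of $\sigma$ are the vectors $A/\rho(A)$ with $A$ extreme.
\end{lemma}

\begin{proof}
Each $x\in\sigma$ is a nonnegative combination of its level sets $\{a\mid x_a\ge t\}$, $t>0$, and these are signed upsets. The smallest face containing a signed upset $A$ spans the space of all $x$ that are constant on the components of $A$ and of $\overline A$. Its dimension is $cc(A)$ plus the number of pairs of free components. So the rays are spanned by the extreme $A$. Such a vector is primitive unless we are in case C and $A$ is full, when $A/2$ is primitive.
\end{proof}

Let $A$ be a connected signed upset. A free component $K$ of $\overline A$ is \emph{detached} if none of its elements is below an element of $A$, that is, if $K$ is an upset. Since $K$ is not a component of $P$, it then has an element above an element of $-A$. Hence $-K$ is not detached.

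\begin{definition}
A \emph{completion} of a connected signed upset $A$ is obtained by adding to $A$ one non-detached member of every pair of free components of $\overline A$. We set
\[
h(A)=\rho(A)+\#\{\text{detached components of }\overline A\}.
\]
\end{definition}

\begin{lemma}\label{lem:completion}
Let $A$ be a connected signed upset. Every completion $R$ of $A$ is extreme with $\rho(R)=\rho(A)$, and every detached component $K$ of $\overline A$ is extreme with $\rho(K)=1$. Moreover,
\[
A=(\text{the average of the completions of }A)+\sum_{K\text{ detached}}K.
\]
\end{lemma}

\begin{proof}
A completion $R$ is connected, and the components of $\overline R$ are the components of $\overline A$ that are not free. This gives the first claim.

Let $K$ be detached. All elements outside $K$ that are comparable with an element of $K$ lie in $-A$. Let $L$ be the component of $\overline K$ containing $-A$. If $L$ were free, then $K\cup L$ would be a component of $P$ disjoint from its negative. So $L=-L$. Every other component of $\overline K$ is a component of $P$, and so is not free. Thus $K$ is extreme and narrow.

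In the average of the completions, a pair $\pm K$ contributes $-K$ if $K$ is detached, and $0$ if neither member is detached. This gives the formula.
\end{proof}

\subsection{Relationship with the M\"obius function}

If $A$ and $B$ are signed upsets, then so are $A\cap B$, $A\setminus-B$, and
\[
A\sqcup B=(A\setminus-B)\cup(B\setminus-A),\qquad A\circ B=A\cup(B\setminus-A).
\]
If $B$ is full, then so is $A\circ B$. Checking each coordinate gives
\begin{align}
A+B&=(A\cap B)+(A\sqcup B),\label{eq:meet}\\
A+B&=(A\setminus-B)+(B\setminus-A),\label{eq:cancel}\\
2A+B&=2(A\cap B)+(A\circ B)\qquad\text{if $B$ is full}.\label{eq:compose}
\end{align}

Call a full signed upset $F$ \emph{reduced} if each of its components contains elements $a,b$, possibly equal, with $-a\le b$. One can be found as follows. Take a linear extension $f$ of $P$ and start with the full signed upset $F=\{a\mid f(a)>f(-a)\}$. If a component $C$ of $F$ violates the condition, then $F-2C$ is again a full signed upset. We call this a \emph{flip}. By strong convexity $-C$ is not an upset, so it has an element below an element of $F\setminus C$. Each flip therefore lowers the number of components, and fewer than $n$ flips produce a reduced set.

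\begin{lemma}\label{lem:reduced}
Let $\phi$ be an integer labeling that is positive on all nonempty signed upsets. Suppose that $F$ is reduced and $\phi(F)=\max\{2,cc(F)\}$. Then $\phi(B)\ge\phi(F)$ for every full signed upset $B$.
\end{lemma}

\begin{proof}
We have $\phi(B)\equiv\phi(F)\pmod2$, which settles the case $cc(F)=1$. Otherwise each component $C$ of $F$ has $\phi(C)=1$. Choose $a,b\in C$ with $-a\le b$. A full signed upset $B$ contains $a$ or $-a$, and hence $a$ or $b$. So $C\cap B\ne\varnothing$, and \eqref{eq:compose} gives $\phi(C\circ B)\le\phi(B)$. Applying this to the components in turn changes $B$ into $F$.
\end{proof}

\begin{definition}\label{def:mobius}
Let $F$ be a reduced full signed upset and let $\mu$ be the M\"obius function of $P$. The \emph{M\"obius labeling} is given by
\[
\phi_F(a)=\sum_{b\ge a}\mu(a,b)\,h(\up b),\qquad \phi_F(-a)=-\phi_F(a)\qquad(a\in F).
\]
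\end{definition}

\begin{proposition}\label{prop:height}
Suppose that $\sigma$ has a height function $\phi$, and let $F$ be any reduced full signed upset.
\begin{enumerate}
\item[(a)] We have $\phi(A)=h(A)$ for all connected signed upsets $A$, and $\phi=\phi_F$.
\item[(b)] In case C, $\phi(F)=\max\{2,cc(F)\}$, and this is the minimum of $\phi$ on full signed upsets.
\item[(c)] The index is $2$ if we are in case C and $cc(F)$ is odd and at least $3$. Otherwise it is $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:rays} and~\ref{lem:completion} give $\phi(A)=h(A)$, and M\"obius inversion on $F$ gives $\phi=\phi_F$. In particular, the labels are integers.

For (b), if $F$ is connected, then it is extreme and $\phi(F)=2$. Suppose it is not. For every component $C$ of $F$ the set $C\cup-C$ is connected. Hence every component of $F$ is extreme and narrow, and $\phi(F)=cc(F)$. Lemma~\ref{lem:reduced} shows that $\phi(F)$ is the minimum.

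Part (c) follows because $N=\ZZ^n$ in case B and $N=\ZZ^n+\ZZ\cdot F/2$ in case C.
\end{proof}

\subsection{Tight upsets}

Call an integer labeling $\phi$ \emph{admissible} if it is at least $1$ on all nonempty signed upsets and, in case C, at least $2$ on all full ones. Height functions are admissible by Proposition~\ref{prop:height}.

Given an admissible $\phi$, let $\T_1$ be the set of signed upsets with $\phi=1$. In case C let $\T_2$ be the set of full signed upsets with $\phi=2$, and in case B let $\T_2=\varnothing$. The members of $\T=\T_1\cup\T_2$ are \emph{tight}. For a linear function $\alpha$, we write $\T^\alpha$, $\T_1^\alpha$, $\T_2^\alpha$ for the members on which $\alpha$ vanishes.

Let $A\in\T_1$ and $B\in\T$ with $A\cap B\ne\varnothing$. Applying $\phi$ to \eqref{eq:meet} or \eqref{eq:compose} shows that
\begin{equation}\label{eq:uncross}
A\cap B\in\T_1,\qquad A\sqcup B\in\T_1\ \text{ if }B\in\T_1,\qquad A\circ B\in\T_2\ \text{ if }B\in\T_2.
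\end{equation}
By the \emph{support} of $A$ we mean $A\cup-A$.

\begin{lemma}\label{lem:minimal}
Let $\phi$ be admissible, let $\alpha$ be a linear function that is nonnegative on $\T$, and let $S=-S\subseteq P$. Suppose that $A$ has inclusion-minimal support among the members of $\T_1^\alpha$ that meet $S$. Then $x_a(B)=x_b(B)$ for all $B\in\T^\alpha$ and all $a,b\in A\cap S$.
\end{lemma}

\begin{proof}
Suppose that $x_a(B)>x_b(B)$. If $a\in B$, then $b\notin B$. By \eqref{eq:uncross}, both sets on the right of \eqref{eq:meet} or \eqref{eq:compose} are tight, so $\alpha$ vanishes on both. Thus $A\cap B\in\T_1^\alpha$ contains $a$ but not $b$, against minimality.

If $a\notin B$, then $x_a(B)=0$ and $-b\in B$. In particular $B\in\T_1$. The set $A\setminus-B$ contains $a$ but not $b$. If $B\setminus-A\ne\varnothing$, then \eqref{eq:cancel} shows that $A\setminus-B\in\T_1^\alpha$, against minimality. Otherwise $-B\subsetneq A$, and $B$ itself contradicts minimality.
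\end{proof}

\section{Crepant resolutions}\label{sec:crepant}

The ray generators of a Weyl chamber form the basis of $N$ dual to its simple roots. So the height function of a chamber is the sum of its simple roots, and $X_\sigma\to U_\sigma$ is crepant exactly when this sum is the same for all chambers in $\sigma$. In type $A$ the sum is the largest coordinate minus the smallest, which is the boundedness criterion of~\cite[Theorem 3.3]{HM}. We now decide when some crepant resolution exists.

\begin{theorem}\label{thm:crepant}
Let $\sigma=\sigma_P$ be a Coxeter cone of classical type such that $U_\sigma$ is $\QQ$-Gorenstein.
\begin{enumerate}
\item[(a)] In types $A$ and $B$ there is a projective crepant resolution $Y\to U_\sigma$ whose maximal cones are Coxeter cones. Hence $X_\sigma\to U_\sigma$ factors through $Y$.
\item[(b)] In types $C$ and $D$, let $F$ be a reduced full signed upset. If $cc(F)\le2$, then $U_\sigma$ has a projective crepant resolution. If $cc(F)\ge3$, then it has no crepant resolution.
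\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi$ be the height function. Suppose first that we are in case C and a crepant resolution exists. Its ray generators generate $N$, so one of them, say $v$, lies in $(\ZZ+\frac12)^n$. Then $B=\{a\mid v_a>0\}$ is a full signed upset, and the decomposition into level sets shows that $2v-B\in\sigma$. Thus $\phi(B)\le2$, and $cc(F)\le2$ by Proposition~\ref{prop:height}(b).

For the construction, assume that we are in case B or that $cc(F)\le2$. List the points $B/2$ with $B\in\T_2$ in any order, followed by the members of $\T_1$ in order of increasing cardinality. These are lattice points of height $1$, and they include all ray generators. For a nonzero face $G$ of $\sigma$, let $v_G$ be the first listed point in $G$. Starting from the face $\{0\}$, define a fan $\Delta(G)$ recursively. Its maximal cones are
\[
\RR_{\ge0}v_G+\delta,
\]
where $\delta$ is a maximal cone of $\Delta(G')$ and $G'$ is a facet of $G$ not containing $v_G$. Then $\Delta(\sigma)$ is the fan over the pulling, or reverse lexicographic, triangulation of the listed points. This triangulation is regular~\cite[Chapter 8]{Stu}. By induction, $\Delta(\sigma)$ is smooth provided each such $G'$ is cut out in $G$ by a linear function $\beta$ that is integral on $N\cap\RR G$ and has $\beta(v_G)=1$.

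The span $\RR G$ is defined by equations $x_a=x_b$. It therefore has a basis of $\{0,\pm1\}$-vectors with disjoint supports. In the corresponding coordinates $y_1,\dots,y_k$, we have $G=\sigma_{P'}$ for a signed poset $P'$. The signed upsets of $P'$ are those of $P$ that lie in $G$. There are two possibilities.

Suppose that we are in case C and the supports of the basis vectors cover $P$. Then $G$ contains a full signed upset $B$. A flip writes $B=(B-2C)+2C$ with both terms in $\sigma$, so it does not leave the face $G$. Hence $G$ contains a reduced full signed upset. By Proposition~\ref{prop:height}(b) it has the same height as $F$, so it belongs to $\T_2$. It follows that all coordinates of $v_G$ are $\pm\frac12$. The facet $G'$ is cut out by some $\beta=x_b-x_a$ with $a<b$. This function is integral on $N$, and $0<\beta(v_G)\le1$, as required.

Otherwise $N\cap\RR G=\ZZ^k$, so $P'$ is in case B, with height function the restriction of $\phi$. The point $v_G$ is a tight upset of $P'$ with minimal support. Apply Lemma~\ref{lem:minimal} to $P'$ with $\alpha=0$ and $S=P'$. It shows that every tight upset of $P'$ is constant on $v_G$. The tight upsets span $\RR^k$, so $v_G=e_c$ for a single $c\in P'$. Then $G'$ is cut out by $\beta=y_c$ or by $\beta=y_c-y_b$ with $b\ne\pm c$. Again $\beta(v_G)=1$. Thus $\Delta(\sigma)$ gives a projective crepant resolution.

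Finally, let $\sigma$ have type $A$ or $B$. Each face $G$ is a Coxeter cone of type $A_k$ or $B_k$ respectively, where in type $A$ we take $\{0,1\}$-vectors as the basis. With $\beta$ as in the last paragraph,
\[
\RR_{\ge0}e_c+\delta=\{y\mid\beta(y)\ge0\text{ and }y-\beta(y)e_c\in\delta\}.
\]
The map $y\mapsto y-\beta(y)e_c$ replaces $y_c$ by $0$ or by $y_b$. It therefore pulls back each root to a multiple of a root. By induction on dimension, the maximal cones of $\Delta(G)$ are Coxeter cones. In particular, those of $\Delta(\sigma)$ are unions of Weyl chambers.
\end{proof}

For example, the orthant $x_1,\dots,x_n\ge0$ in type $C_n$ gives the quotient of affine $n$-space by $\pm1$. Here $F=\{1,\dots,n\}$ has $n$ components. For $n=4$ the variety is Gorenstein and has no crepant resolution.

\section{When $\QQ$-Gorenstein implies Gorenstein}\label{sec:types}

We can now find all irreducible root systems in which the conjecture of Hallam and Machacek holds. We use the usual identifications $C_2=B_2$ and $D_3=A_3$.

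\begin{theorem}\label{thm:types}
For an irreducible root system $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $\QQ$-Gorenstein $U_\sigma$, with $\sigma$ a Coxeter cone of $\Phi$, is Gorenstein.
\item[(b)] Every such $U_\sigma$ has a projective crepant resolution.
\item[(c)] $\Phi$ has type $A_n$, $B_n$, $D_4$ or $D_5$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already noted that (b) implies (a).

Assume (c). Types $A$ and $B$ are covered by Theorem~\ref{thm:crepant}(a). In type $D_n$, suppose that a reduced full signed upset $F$ has a component $\{a\}$. Then $-a<a$. This is not one of the relations generating $P$, so $-a<b<a$ for some $b$, and then also $-b<a$. One of $\pm b$ lies in $F$, a contradiction. Hence $cc(F)\le n/2$, and Theorem~\ref{thm:crepant}(b) gives (b) for $n\le5$.

In each remaining type we give a simplicial, and hence $\QQ$-Gorenstein, cone that is not Gorenstein. In type $C_n$ with $n\ge3$, take
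\[
x_1\ge0,\qquad x_2\ge0,\qquad 0\le x_3\le\dots\le x_n.
\]
In type $D_n$ with $n\ge6$, take
\[
|x_1|\le x_2,\qquad |x_3|\le x_4,\qquad |x_5|\le x_6\le\dots\le x_n.
\]
In both cases $F=\{1,\dots,n\}$ is reduced and has three components. The index is $2$ by Proposition~\ref{prop:height}(c).

In an exceptional type, write the highest root as $\theta=\sum m_i\alpha_i$ in terms of the simple roots. There are indices $j,k$ with $m_j=2$ and $m_k=3$. Use the coordinates $y_0=-\theta(x)$ and $y_i=\alpha_i(x)$ for $i\ne k$. Then
\[
N=\Bigl\{y\in\ZZ^n\Bigm| y_0+\sum_{i\ne0,k}m_iy_i\equiv0\pmod3\Bigr\},
\]
and the orthant $y\ge0$ is a Coxeter cone. Two of its primitive ray generators are $3e_0$ and $3e_j$. The lattice point $e_0+e_j$ has height $2/3$, so the cone is not Gorenstein.
\end{proof}

\section{Recognizing Gorenstein Coxeter cones}\label{sec:char}

We return to $\sigma=\sigma_P$. By Proposition~\ref{prop:height}, the M\"obius labeling is the only possible height function. We will show that the equation $\phi(A)=h(A)$ has to be checked only when $A$ has few minimal elements.

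For an admissible labeling $\phi$, let $\tau_1\subseteq\tau\subseteq\sigma$ be the cones generated by $\T_1$ and by $\T$. If $\tau=\sigma$, then every extreme signed upset is tight, so $\phi$ is a height function. Also, admissibility gives $\phi(R)\ge\rho(R)$ for every extreme $R$. By Lemma~\ref{lem:completion}, for a connected signed upset $A$ we obtain
\begin{equation}\label{eq:test}
\phi(A)=h(A)\quad\Longrightarrow\quad\text{all completions of $A$ are tight, and }A\in\tau.
\end{equation}
If in addition $\rho(A)=1$, then $A\in\tau_1$.

\subsection{Upsets with one minimal element}

\begin{lemma}\label{lem:separate}
Let $\phi$ be admissible. Let $A\notin\tau$ be a signed upset with $\up p\in\tau$ for every $p\in A$. Then there is a nonzero linear function $\alpha$, nonnegative on $\tau$, such that $S=\{a\mid\alpha(e_a)\ne0\}$ has the following properties.
\begin{enumerate}
\item[(a)] No member of $\T_1^\alpha$ meets $S$.
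\item[(b)] For all distinct $a,b\in S$, some member of $\T_2^\alpha$ contains exactly one of $a,b$.
\end{enumerate}
In particular $\T_2^\alpha\ne\varnothing$, so no such $A$ exists in case B.
\end{lemma}

\begin{proof}
Some element of the dual cone $\tau^\vee$ is negative on $A$. Intersecting $\tau^\vee$ with a closed orthant containing that element gives a strongly convex polyhedral cone. Choose $\alpha$ spanning an extreme ray of this cone with $\alpha(A)<0$.

Let $a,b\in S$ be distinct; we allow $b=-a$. We claim that $x_a-x_b$ does not vanish identically on $\T^\alpha$. If it did, then $\alpha\pm\varepsilon(x_a-x_b)$ would lie in the same cone for small $\varepsilon$. After exchanging $a$ and $b$ if necessary, $\alpha$ would be a positive multiple of $x_a-x_b$. Then $x_a(A)<x_b(A)$, so $b\in A$ or $-a\in A$. Since $x_a-x_b=x_{-b}-x_{-a}$, we may assume that $b\in A$. Now $a\notin A$, so $\up b$ contains $b$ but not $a$. This gives $\alpha(\up b)<0$, although $\up b\in\tau$. The claim follows.

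A member of $\T_1^\alpha$ that meets $S$ contains at least two elements of $S$, because $\alpha$ vanishes on it. Applying Lemma~\ref{lem:minimal} to such a member with minimal support would contradict the claim. This proves (a). Part (b) follows from (a) and the claim.
\end{proof}

\begin{proposition}\label{prop:narrow}
Let $\phi$ be admissible, and suppose that $\phi(A)=h(A)$ for every signed upset $A$ with one minimal element. In case B we have $\tau=\sigma$. In case C every narrow signed upset lies in $\tau_1$, and every signed upset $A$ with $\phi(A)\le2$ lies in $\tau$.
\end{proposition}

\begin{proof}
Case B follows from \eqref{eq:test} and Lemma~\ref{lem:separate}.

In case C, let $A$ be narrow. For each $p\in A$ the set $\up p$ is narrow, and so lies in $\tau_1$. The labeling $\phi$ is also admissible when $P$ is regarded as being in case B, where the tight upsets generate $\tau_1$. Lemma~\ref{lem:separate} in case B therefore gives $A\in\tau_1$.

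If $A$ is wide and $\phi(A)\le2$, then $A$ is the average of two full signed upsets. By admissibility both lie in $\T_2$.
\end{proof}

\subsection{Upsets with two minimal elements}

In case C one minimal element is not enough. Consider the cone of type $D_4$ given by
\[
x_i+x_j\ge0,\qquad x_i\le x_4\qquad(i,j\in\{1,2,3\},\ i\ne j).
\]
The labeling $\phi=x_1+x_2+x_3+x_4$ is admissible. The signed upsets with one minimal element are $\{4\}$, $\{i,4\}$ and $\{-i,j,k,4\}$, where $\{i,j,k\}=\{1,2,3\}$. On these, both $\phi$ and $h$ take the values $1$, $2$ and $2$. Yet $\phi$ is not a height function, since the extreme set $\{1,2,3,4\}$ has $\phi=4$. The failure is detected by $\{1,2,4\}$, which has two minimal elements and has $\phi=3$ and $h=2$.

Here $\{1,2,3,4\}$ is obtained from three members of $\T_2$ by a majority vote in each coordinate. The next lemma shows that two minimal elements always detect a failure of this kind.

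\begin{lemma}\label{lem:majority}
In case C, let $\phi$ be admissible, and suppose that $\phi(A)=h(A)$ for every connected signed upset $A$ with at most two minimal elements. Let $B_1,B_2,B_3\in\T_2$ have nonempty intersection $W_0$. Let $Z=(B_1\cap B_2)\circ B_3$ be the set of elements lying in at least two of them. Then $\phi(W_0)\le2$ and $Z\in\tau$.
\end{lemma}

\begin{proof}
The set $Z$ is a full signed upset, and
\begin{equation}\label{eq:majority}
B_1+B_2+B_3=Z+2W_0.
\end{equation}
So either $\phi(W_0)=2$ and $Z\in\T_2$, or $\phi(W_0)=1$ and $\phi(Z)=4$. We may assume the latter. Note that, by admissibility, all members of $\T_1$ are connected and narrow.

Suppose that $Z$ is disconnected. Write it as a disjoint union of nonempty signed upsets $A,A'$ with $\phi(A)\le\phi(A')$. By Proposition~\ref{prop:narrow}, both lie in $\tau$ unless $\phi(A)=1$ and $A'$ is wide. In that case the components of $\overline{A'}$ are $A$ and $-A$. Hence $A'-A\in\T_2$, and $Z=(A'-A)+2A\in\tau$.

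We now suppose that $Z$ is connected and derive a contradiction. Choose a maximal $W\in\T_1$ with $W_0\subseteq W\subseteq Z$. Replace each $B_i$ by $W\circ B_i$, which lies in $\T_2$ by \eqref{eq:uncross}. This leaves $Z$ unchanged and makes $B_1\cap B_2\cap B_3=W$. Put $D_i=Z\setminus B_i$. Then $W,D_1,D_2,D_3$ partition $Z$, and each $D_i$ is a downset of $Z$. Since $B_i=Z-2D_i$, we have $\phi(D_i)=1$. Below, $\{i,j,k\}=\{1,2,3\}$. The set
\[
Q_i=W\cup D_i=B_j\cap B_k
\]
is a signed upset with $\phi(Q_i)=2$.

\smallskip
\emph{Step 1: no member of $\T_1$ meets both $W$ and $D_i$.}
If $A$ did, then \eqref{eq:uncross} would show in turn that $A\cap B_j$, $A\cap Q_i$ and $(A\cap Q_i)\cup W$ lie in $\T_1$. The last set contradicts the maximality of $W$.

\smallskip
\emph{Step 2: no member of $\T_2$ meets all of $W,D_1,D_2,D_3$.}
Suppose that $R$ does. By Step 1 we have $\phi(Q_1\cap R)\ge2$, so \eqref{eq:compose} gives $\phi(Q_1\circ R)\le2$. Thus $Q_1\circ R\in\T_2$, and it still meets all four sets. Repeating this with $Q_2$ and $Q_3$ gives $Z\in\T_2$, whereas $\phi(Z)=4$.

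\smallskip
\emph{Step 3: each $D_i$ is connected, and so is each $D_j\cup-D_k$.}
If $C$ is a component of $D_i$, then $W\cup C$ is a signed upset, and Step 1 gives $\phi(C)\ge1$. As $\phi(D_i)=1$, there is only one component.

The sets $D_i$ and $D_j$ are disjoint downsets of $Z$, so there are no comparabilities between them. There are none between $D_i$ and $-D_i$ either. Indeed, the upset $Z$ contains $D_i$ and misses $-D_i$, while the upset $B_i$ does the opposite. Thus $\overline W$ is the union of the six connected sets
\[
D_1,\ -D_2,\ D_3,\ -D_1,\ D_2,\ -D_3,
\]
and only cyclically consecutive sets can be joined by a comparability. If one consecutive pair were not joined, then neither would the opposite pair be, and all components of $\overline W$ would be free. But $W$ is narrow. So all six pairs are joined.

\smallskip
\emph{Step 4: there are elements $a_i\in D_i$ with a common upper bound, such that each $\up{a_i}$ is wide.}
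Since $Z$ is connected, we can choose $a_i\in D_i$ below an element of $W$. The completions of $\up{a_i}$ are tight by \eqref{eq:test}, and they are not in $\T_1$ by Step 1. So they are full, and $\up{a_i}$ is wide. Note that $\up{a_i}\subseteq Q_i$.

Every path in $W$ from $\up{a_j}$ to $\up{a_k}$ meets $\up{a_i}$. Otherwise, by Step 3, the union of the path with $D_j$, $D_k$ and $-D_j$ would be a connected subset of $\overline{\up{a_i}}$. The component containing it would not be free.

Since $W$ is connected, there are paths in $W$ from $\up{a_j}$ to $\up{a_k}$. Choose a shortest one over all $j\ne k$, and let $u$ be a vertex of it in $\up{a_i}$. The two subpaths from $u$ to the ends are paths of the same kind. By minimality, the path consists of $u$ alone. Hence $a_1,a_2,a_3<u$.

\smallskip
To finish, let $A=\up{a_1}\cup\up{a_2}$. This is a connected, wide signed upset with two minimal elements, and $a_3\in\overline A$. The component of $\overline A$ containing $a_3$ is free. It is not detached, since $a_3<u\in A$. So some completion of $A$ contains $u,a_1,a_2,a_3$. This completion is full, and it is tight by \eqref{eq:test}. That contradicts Step 2.
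\end{proof}

\subsection{The characterization and the algorithm}

We now have everything needed for the main theorem.

\begin{theorem}\label{thm:main}
Let $\sigma=\sigma_P$ be a Coxeter cone of classical type. Let $F$ be any reduced full signed upset and $\phi=\phi_F$ its M\"obius labeling. Put $g=1$ in types $A$ and $B$, and $g=2$ in types $C$ and $D$. Then $U_\sigma$ is $\QQ$-Gorenstein if and only if the following hold.
\begin{enumerate}
\item $\phi$ is a linear combination of the functions $x_b-x_a$, $a<b$, with all coefficients positive.
\item $\phi(A)=h(A)$ for every connected signed upset $A$ with at most $g$ minimal elements.
\item In types $C$ and $D$, $\phi(F)=\max\{2,cc(F)\}$.
\end{enumerate}
When they hold, $U_\sigma$ is Gorenstein unless the type is $C$ or $D$ and $\phi(F)$ is odd, in which case the index is $2$.
\end{theorem}

\begin{proof}
Condition (1) says that $\phi$ lies in the interior of $\sigma^\vee$, that is, $\phi$ is positive on $\sigma\setminus\{0\}$.

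($\Rightarrow$) Proposition~\ref{prop:height} gives all three conditions, as well as the statement about the index.

($\Leftarrow$) By (1), (3) and Lemma~\ref{lem:reduced}, the labeling $\phi$ is admissible. It suffices to show that $\tau=\sigma$. In case B this is Proposition~\ref{prop:narrow}.

In case C, suppose that some signed upset lies outside $\tau$. By (2) and \eqref{eq:test}, Lemma~\ref{lem:separate} applies. Let $\alpha$ and $S$ be as in that lemma. Among the sets $B_1\cap B_2$ that meet $S$, with $B_1,B_2\in\T_2^\alpha$ not necessarily distinct, choose one of least cardinality. It is the average of $B_1$ and $B_2$, so $\alpha$ vanishes on it. It therefore contains two distinct elements $a,b\in S$. By Lemma~\ref{lem:separate}(b), we may assume that some $B_3\in\T_2^\alpha$ contains $a$ but not $b$.

Let $W_0$ and $Z$ be as in Lemma~\ref{lem:majority}. Then $Z\in\tau$ and $\phi(W_0)\le2$, so $W_0\in\tau$ by Proposition~\ref{prop:narrow}. Applying $\alpha$ to \eqref{eq:majority} gives $\alpha(W_0)=0$.

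If $W_0$ is narrow, then it lies in $\tau_1$, and so it is a nonnegative combination of members of $\T_1^\alpha$. None of these meets $S$, which is impossible since $a\in W_0$. If $W_0$ is wide, then it is the intersection and the average of two full signed upsets. Both are in $\T_2$ because $\phi(W_0)\le2$, and then both are in $\T_2^\alpha$. As $a\in W_0\subsetneq B_1\cap B_2$, this contradicts the choice of $B_1$ and $B_2$.
\end{proof}

The value $g=2$ cannot be lowered. In the $D_4$ example above, $x_1+\dots+x_4$ is the M\"obius labeling for $F=\{-1,2,3,4\}$, and it satisfies all the conditions with $g=1$.

\begin{algorithm}\label{alg}
\emph{Deciding the Gorenstein property and the existence of a crepant resolution.}

\noindent\textbf{Input}: Roots defining a Coxeter cone $\sigma$ of classical type and rank $n$.

\noindent\textbf{Output}: Whether $U_\sigma$ is $\QQ$-Gorenstein and, if so, its index and whether it has a crepant resolution.

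\noindent\textbf{Method}:
\begin{enumerate}
\item Compute $P$, and find a reduced full signed upset $F$ by flips.
\item Compute $\phi_F$.
\item If a condition of Theorem~\ref{thm:main} fails, return ``not $\QQ$-Gorenstein''.
\item Return the index given by Theorem~\ref{thm:main} and the answer given by Theorem~\ref{thm:crepant}.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} is correct. It can be run with $O(n^3)$ operations in types $A$ and $B$, and $O(n^4)$ operations in types $C$ and $D$, on integers with $O(n)$ bits.
\end{theorem}

\begin{proof}
Correctness follows from Theorems~\ref{thm:crepant} and~\ref{thm:main}. Computing $P$ takes $O(n^3)$ operations. Each flip, and each value of $h$, requires a graph search with $O(n^2)$ operations. The labels are found from the top of $F$ downward by
\[
\phi(a)=h(\up a)-\sum_{b>a}\phi(b),
\]
so their absolute values are at most $(n+2)2^n$. Condition (2) involves $O(n^g)$ signed upsets and takes $O(n^{g+2})$ operations.

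For condition (1), form the digraph on $P$ with an arc $a\to b$ whenever $a<b$. Averaging the coefficients of $a\to b$ and $-b\to-a$ and rescaling shows that (1) holds exactly when there is a strictly positive flow with net inflow $\phi(a)$ at every $a$. One maximum flow computation, with $O(n^3)$ operations~\cite{GT}, finds a nonnegative flow with these net inflows if there is one. Add the reverse of every arc that carries positive flow. A strictly positive flow exists exactly when every original arc now lies on a directed cycle. This is read off from the strong components.
\end{proof}

\begin{corollary}\label{cor:all}
Given a Coxeter cone $\sigma$ of any root system, one can decide in time polynomial in the rank whether $U_\sigma$ is $\QQ$-Gorenstein, whether it is Gorenstein, and whether it has a crepant resolution.
\end{corollary}

\begin{proof}
The cone and the lattice are products over the irreducible components of $\Phi$. Each property holds for the product exactly when it holds for every factor. For crepant resolutions, this is because each factor is a face of the product and a product of smooth fans is smooth. Theorem~\ref{thm:alg} handles the classical factors. There are only finitely many Coxeter cones of exceptional type, so the other factors are handled by a fixed table.
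\end{proof}

\section{Conclusion}\label{sec:conclusion}

In the exceptional types, Corollary~\ref{cor:all} uses only finiteness, and we have not given an explicit criterion like Theorem~\ref{thm:main}. In the classical types, Theorem~\ref{thm:crepant} and its proof show that a $\QQ$-Gorenstein $U_\sigma$ has a crepant resolution exactly when the lattice points of height $1$ in $\sigma$ generate $N$. This statement makes sense in every type.

\begin{question}
Does the same criterion hold for Coxeter cones of exceptional type?
\end{question}

In types $C$ and $D$, the resolution that we construct may have walls that are not root hyperplanes. We do not know whether this can be avoided.

\begin{question}
Suppose that $\sigma$ has type $C$ or $D$ and $U_\sigma$ has a crepant resolution. Does it have one through which $X_\sigma\to U_\sigma$ factors?
\end{question}

\begin{thebibliography}{HPPS21}

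\bibitem[AF96]{AF} K.~Ando and S.~Fujishige, \emph{On structures of bisubmodular polyhedra}, Math. Programming \textbf{74} (1996), 293--317.

\bibitem[BH23]{BH} M.~Beck and M.~Hlavacek, \emph{Signed poset polytopes}, arXiv:2311.04409.

\bibitem[CLS11]{CLS} D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Csa23]{Csar} S.~A. Csar, \emph{Root and weight semigroup rings for signed posets}, arXiv:2311.06387.

\bibitem[Fis93]{Fis} S.~D. Fischer, \emph{Signed poset homology and $q$-analog M\"obius functions}, Ph.D. thesis, University of Michigan, 1993.

\bibitem[FT88]{FT} A.~Frank and \'E.~Tardos, \emph{Generalized polymatroids and submodular flows}, Math. Programming \textbf{42} (1988), 489--563.

\bibitem[Fuj84]{Fuj} S.~Fujishige, \emph{Structures of polyhedra determined by submodular functions on crossing families}, Math. Programming \textbf{29} (1984), 125--141.

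\bibitem[GT88]{GT} A.~V. Goldberg and R.~E. Tarjan, \emph{A new approach to the maximum-flow problem}, J. ACM \textbf{35} (1988), 921--940.

\bibitem[Hat26]{Hat} Y.~Hatasa, \emph{A palindromicity criterion for the $h$-polynomials of bipartite edge rings}, arXiv:2605.26865.

\bibitem[HM21]{HM} J.~Hallam and J.~Machacek, \emph{Gorenstein braid cones and crepant resolutions}, arXiv:2112.15308.

\bibitem[HPPS21]{HPPS} C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos, \emph{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem[Mat26]{Mat} K.~Matsushita, \emph{Toric rings associated with root systems and conic divisorial ideals via matroid theory}, arXiv:2605.02532.

\bibitem[OH06]{OH} H.~Ohsugi and T.~Hibi, \emph{Special simplices and Gorenstein toric rings}, J. Combin. Theory Ser. A \textbf{113} (2006), 718--725.

\bibitem[Rei93]{Rei} V.~Reiner, \emph{Signed posets}, J. Combin. Theory Ser. A \textbf{62} (1993), 324--360.

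\bibitem[Ste08]{Stem} J.~R. Stembridge, \emph{Coxeter cones and their $h$-vectors}, Adv. Math. \textbf{217} (2008), 1935--1961.

\bibitem[Stu96]{Stu} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
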